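\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
\LARGE\bf An elementary approach to the\\ switching element for a Leonard pair
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\small
\begin{center}\bf Abstract\end{center}
A Leonard pair consists of linear maps $A,A^*$ on a finite-dimensional vector space such that $A$ is irreducible tridiagonal on an eigenbasis $\{v_i\}_{i=0}^d$ of $A^*$, and $A^*$ is irreducible tridiagonal on an eigenbasis $\{w_i\}_{i=0}^d$ of $A$. Nomura and Terwilliger proved that exactly one linear map $S$ is diagonal on $\{w_i\}_{i=0}^d$, fixes $w_0$, and carries $v_0$ into the line through $v_d$. They described this switching element by its eigenvalues, as a polynomial in $A$, and by its action on flags and decompositions. They also diagonalized four group commutators of $S$ and its dual. We give short proofs of these results over any field, by comparing coordinates in the two bases. No result from the theory of Leonard pairs is assumed.
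\end{quote}

\section{Leonard pairs}

Throughout, $\K$ is a field, $d\ge 0$ is an integer, and $V$ is a vector space over $\K$ of dimension $d+1$. Call a square matrix \emph{irreducible tridiagonal} if its $(i,j)$ entry is zero for $|i-j|>1$ and nonzero for $|i-j|=1$.

\begin{definition}[{\cite{T:Leonard}}]\label{def:LP}
Linear maps $A,A^*:V\to V$ form a \emph{Leonard pair} if $V$ has bases $\{v_i\}_{i=0}^d$ and $\{w_i\}_{i=0}^d$ with the following properties.
\begin{itemize}
\item[(i)] On $\{v_i\}_{i=0}^d$, the map $A$ is irreducible tridiagonal and $A^*$ is diagonal.
\item[(ii)] On $\{w_i\}_{i=0}^d$, the map $A^*$ is irreducible tridiagonal and $A$ is diagonal.
\end{itemize}
The star is only a label and does not indicate an adjoint.
\end{definition}

For background see \cite{T:Leonard,T:24points,T:survey,T:notes}. The switching element $S$ and its dual $S^*$ were introduced by Nomura and Terwilliger \cite{NT:switch}. Their results are applied in \cite{NT:split,NT:maps,Tanaka}, where they are quoted from \cite{NT:switch}; we know of no second proof.

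In \cite{NT:switch}, $S$ is defined by a formula for its eigenvalues. The switching property is then derived from Askey--Wilson duality and an evaluation formula for orthogonal polynomials, both taken from \cite{T:qRacah}. The eigenvalues of the commutators are obtained by a chain of substitutions, based on identities for products of idempotents taken from \cite{NT:mu}.

Here is an outline of our argument. We start from the switching property. Existence and uniqueness follow at once from the fact that $v_0$ and $v_d$ are cyclic vectors for $A$. The ratio of consecutive eigenvalues of $S$ is read from one coordinate of one equation. Finally, $S$ and $S^*$ move four vectors around a square, up to known scalars, and the four commutators are circuits of this square. The table shows what is proved and where.
\begin{center}
\begin{tabular}{l|l|l}
statement & here & in \cite{NT:switch}\\ \hline
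existence, uniqueness, $S=u_d(A)$ & Theorem \ref{thm:main} & Theorems 6.6, 6.7\\
flags and decompositions & Theorem \ref{thm:flags} & Theorems 9.1, 10.1\\
eigenvalues of $S$ and $S^*$ & Theorem \ref{thm:eig} & Definition 5.1, Note 5.2\\
group commutators & Theorem \ref{thm:comm} & Theorem 11.7
\end{tabular}
\end{center}
Theorem \ref{thm:eig} shows in particular that our $S$ and $S^*$ are the elements defined in \cite{NT:switch}. We do not revisit the matrix entries and the converse result in \cite[Sections 12--14]{NT:switch}.

The lemmas below are known statements. We prove each one and give its origin. What we contribute is the route through them, in particular the direct proof of Lemma \ref{lem:square} and the proofs of Theorems \ref{thm:eig} and \ref{thm:comm}.

\section{Leonard systems and their relatives}

Fix a Leonard pair $A,A^*$ and bases as in Definition \ref{def:LP}. Write
\[
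Aw_i=\theta_iw_i,\qquad A^*v_i=\theta^*_iv_i\qquad(0\le i\le d).
\]
Let $E_i$ and $E^*_i$ be the coordinate projections onto $\K w_i$ and $\K v_i$ for the respective bases. The sequence $\Phi=(A;\{E_i\}_{i=0}^d;A^*;\{E^*_i\}_{i=0}^d)$ is called a \emph{Leonard system}. Every Leonard system in the sense of \cite{NT:switch} arises in this way: choose nonzero $w_i\in E_iV$ and $v_i\in E^*_iV$.

For $0\le i\le d$ define monic polynomials of degree $i$ by
\[
\tau_i=\prod_{h=0}^{i-1}(\lambda-\theta_h),\qquad
\eta_i=\prod_{h=0}^{i-1}(\lambda-\theta_{d-h}).
\]

\begin{definition}[{\cite{T:24points}}]
The \emph{flags} $[0],[D],[0^*],[D^*]$ are the sequences of subspaces with components
\begin{align*}
[0]_i&=\Span\{w_0,\ldots,w_i\}, & [D]_i&=\Span\{w_{d-i},\ldots,w_d\},\\
[0^*]_i&=\Span\{v_0,\ldots,v_i\}, & [D^*]_i&=\Span\{v_{d-i},\ldots,v_d\}
\end{align*}
for $0\le i\le d$. For two of these flags $[x],[y]$, the sequence $[xy]$ has components $[xy]_i=[x]_i\cap[y]_{d-i}$. Images and inclusions of such sequences are taken componentwise.
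\end{definition}

Three operations preserve the conditions of Definition \ref{def:LP}.
\begin{itemize}
\item Reversing $\{v_i\}_{i=0}^d$ gives $\Phi^\downarrow$. This exchanges $[0^*]$ with $[D^*]$.
\item Reversing $\{w_i\}_{i=0}^d$ gives $\Phi^\Downarrow$. This exchanges $[0]$ with $[D]$, and $\tau_i$ with $\eta_i$.
\item Exchanging $A,\{w_i\}_{i=0}^d$ with $A^*,\{v_i\}_{i=0}^d$ gives $\Phi^*$. This exchanges $[0]$ with $[0^*]$, and $[D]$ with $[D^*]$.
\end{itemize}
Anything proved for $\Phi$ therefore applies to these \emph{relatives} of $\Phi$.

\section{The switching element}

Write
\[
v_0=\sum_{r=0}^d\alpha_rw_r,\qquad v_d=\sum_{r=0}^d\beta_rw_r .
\]
For every polynomial $f$ we have
\begin{equation}\label{eq:f}
f(A)v_0=\sum_{r=0}^df(\theta_r)\alpha_rw_r .
\end{equation}
The following lemma is standard; compare \cite[Section 5]{T:24points} and \cite[Section 6]{T:notes}.

\begin{lemma}\label{lem:cyclic}
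The following hold.
\begin{itemize}
\item[\rm(i)] For $0\le i\le d$, the map $f\mapsto f(A)v_0$ is a bijection from the polynomials of degree at most $i$ onto $[0^*]_i$. All monic $f$ of degree $i$ give the same nonzero $v_i$-coordinate.
\item[\rm(ii)] All $\alpha_r$ and $\beta_r$ are nonzero, and $\theta_0,\ldots,\theta_d$ are distinct.
\end{itemize}
\end{lemma}

\begin{proof}
(i): Since $A$ is tridiagonal, $A^iv_0$ lies in $[0^*]_i$. Its $v_i$-coordinate is the product of the first $i$ subdiagonal entries of $A$, which is nonzero. Both claims follow.

(ii): Given $r$, use (i) to choose $f$ with $f(A)v_0=w_r$. Then $f(\theta_r)\alpha_r=1$ by \eqref{eq:f}. So every $\alpha_r$ is nonzero. For $s\ne r$, equation \eqref{eq:f} now gives $f(\theta_s)=0\ne f(\theta_r)$, so $\theta_s\ne\theta_r$. For the $\beta_r$, use $\Phi^\downarrow$.
\end{proof}

\begin{theorem}\label{thm:main}
There is exactly one linear map $S:V\to V$ such that
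\[
Sv_0\in\K v_d,\qquad Sw_0=w_0,\qquad Sw_r\in\K w_r\quad(1\le r\le d).
\]
It is invertible and has the following properties.
\begin{itemize}
\item[\rm(i)] A linear map $X$ is a scalar multiple of $S$ if and only if $Xv_0\in\K v_d$ and $Xw_r\in\K w_r$ for all $r$. The last condition is equivalent to $X$ being a polynomial in $A$.
\item[\rm(ii)] $S=u_d(A)$, where $u_d$ is the unique polynomial of degree $d$ with $u_d(\theta_0)=1$ and $u_d(A)v_0\in\K v_d$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose $Xw_r=\xi_rw_r$ for all $r$. Then $Xv_0=cv_d$ if and only if $\xi_r=c\beta_r/\alpha_r$ for all $r$. Exactly one value of $c$ gives $\xi_0=1$. Hence $S$ exists and is unique, and it is given by
\begin{equation}\label{eq:s}
Sw_r=s_rw_r,\qquad s_r=\frac{\alpha_0\beta_r}{\beta_0\alpha_r}\ne0 .
\end{equation}
The other values of $c$ give the other multiples of $S$. Since the $\theta_r$ are distinct, interpolation shows that each map diagonal on $\{w_r\}_{r=0}^d$ equals $f(A)$ for a unique $f$ of degree at most $d$. This proves (i).

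For such $f$, the conditions defining $S$ show that $f(A)=S$ if and only if $f(\theta_0)=1$ and $f(A)v_0\in\K v_d$. In that case $f(A)v_0$ is a nonzero multiple of $v_d$, so $f$ has degree $d$ by Lemma \ref{lem:cyclic}(i). This proves (ii).
\end{proof}

The conditions on $u_d$ in (ii) are those that define it in \cite[Lemma 6.1, Definition 6.3]{NT:switch}.

\begin{definition}
The map $S$ is the \emph{switching element} for $\Phi$. The \emph{dual switching element} $S^*$ is the switching element for $\Phi^*$. We write $S^*v_i=s^*_iv_i$, so that $s^*_0=1$ and every $s^*_i$ is nonzero.
\end{definition}

\section{The action on flags and decompositions}

We first identify the split decompositions of \cite{T:Leonard,T:24points}; compare \cite[Section 8]{NT:switch}.

\begin{lemma}\label{lem:split}
For $0\le i\le d$,
\begin{align*}
[0^*0]_i&=\K\,\eta_i(A)v_0, & [D^*0]_i&=\K\,\eta_i(A)v_d,\\
[0^*D]_i&=\K\,\tau_i(A)v_0, & [D^*D]_i&=\K\,\tau_i(A)v_d .
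\end{align*}
Each of these four sequences $[xy]$ decomposes $V$ into a direct sum of lines. Its first $i+1$ components span $[x]_i$, and its last $i+1$ components span $[y]_i$.
\end{lemma}

\begin{proof}
By passing to relatives, it is enough to treat $[0^*D]$. The vectors in $[0^*]_i$ are the $f(A)v_0$ with $\deg f\le i$. By \eqref{eq:f} and Lemma \ref{lem:cyclic}(ii), such a vector lies in $[D]_{d-i}$ exactly when $f$ vanishes at $\theta_0,\ldots,\theta_{i-1}$, that is, when $f\in\K\tau_i$. The vectors $\tau_i(A)v_0$ form a basis by Lemma \ref{lem:cyclic}(i). The first $i+1$ of them lie in $[0^*]_i$ and the last $i+1$ lie in $[D]_i$, and both spaces have dimension $i+1$.
\end{proof}

\begin{theorem}\label{thm:flags}
For a nonzero linear map $X:V\to V$, these conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $X\in\K S$;
\item[\rm(ii)] $X[0^*0]\subseteq[D^*0]$ and $X[0^*D]\subseteq[D^*D]$;
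\item[\rm(iii)] $X[0]\subseteq[0]$, $X[D]\subseteq[D]$ and $X[0^*]\subseteq[D^*]$.
\end{itemize}
When they hold, all the inclusions are equalities.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii): $X$ commutes with $A$ and $Xv_0\in\K v_d$, so Lemma \ref{lem:split} applies.

(ii)$\Rightarrow$(iii): Add up components, using the last sentence of Lemma \ref{lem:split}.

(iii)$\Rightarrow$(i): $X$ preserves each line $[0]_r\cap[D]_{d-r}=\K w_r$, and $Xv_0\in\K v_d$. Apply Theorem \ref{thm:main}(i).

The inclusions are equalities because a nonzero multiple of $S$ is invertible.
\end{proof}

The first equation of the next lemma occurs in \cite[Lemma 12.3]{NT:switch}, where it is derived from the identities of \cite{NT:mu}. We obtain it directly from the flags.

\begin{lemma}\label{lem:square}
For $0\le i\le d$,
\[
S^*\eta_i(A)v_0=s^*_i\,\tau_i(A)v_0,\qquad
S^*\eta_i(A)v_d=s^*_{d-i}\,\tau_i(A)v_d .
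\]
\end{lemma}

\begin{proof}
By Theorem \ref{thm:flags} for $\Phi^*$, the map $S^*$ fixes $[0^*]$ and $[D^*]$ and sends $[0]$ to $[D]$. It therefore sends $[0^*0]_i$ to $[0^*D]_i$, so $S^*\eta_i(A)v_0$ is a multiple of $\tau_i(A)v_0$. The vectors $\eta_i(A)v_0$ and $\tau_i(A)v_0$ have the same nonzero $v_i$-coordinate by Lemma \ref{lem:cyclic}(i), and $S^*$ multiplies that coordinate by $s^*_i$. This gives the first equation. For the second, use $[D^*]$, $v_d$, $v_{d-i}$ in place of $[0^*]$, $v_0$, $v_i$.
\end{proof}

\section{The split sequences}

In this section put $x_i=\tau_i(A)v_0$, and let $1\le i\le d$. The map $A^*-\theta^*_iI$ sends $[0^*]_i$ into $[0^*]_{i-1}$, since $A^*$ is diagonal on the $v$-basis. It sends $[D]_{d-i}$ into $[D]_{d-i+1}$, since $A^*$ is tridiagonal on the $w$-basis. By Lemma \ref{lem:split} there is thus a unique scalar $\varphi_i$ with
\begin{equation}\label{eq:lower}
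(A^*-\theta^*_iI)\,x_i=\varphi_i\,x_{i-1}.
\end{equation}

\begin{definition}[{\cite{T:Leonard}}]
The \emph{first split sequence} of $\Phi$ is $\{\varphi_i\}_{i=1}^d$. The \emph{second split sequence} $\{\phi_i\}_{i=1}^d$ is the first split sequence of $\Phi^\Downarrow$. Thus
\begin{equation}\label{eq:lower2}
(A^*-\theta^*_iI)\,\eta_i(A)v_0=\phi_i\,\eta_{i-1}(A)v_0 .
\end{equation}
\end{definition}

Reading \eqref{eq:lower} in three different coordinates gives three known formulas; compare \cite[Theorem 17.7]{T:qRacah}, \cite{T:Leonard} and \cite[Theorem 4.6]{NT:formula}, respectively.

\begin{lemma}\label{lem:three}
Let $a_h$ be the $v_h$-coordinate of $Av_h$, and let $b_i$ be the $w_{i-1}$-coordinate of $A^*w_i$. For $1\le i\le d$,
\begin{align}
\varphi_i&=b_i\,\frac{\tau_i(\theta_i)}{\tau_{i-1}(\theta_{i-1})}\,\frac{\alpha_i}{\alpha_{i-1}}\ne0,\label{eq:one}\\
\varphi_i&=(\theta^*_{i-1}-\theta^*_i)\sum_{h=0}^{i-1}(a_h-\theta_h),\label{eq:two}\\
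\varphi_i&=(\theta^*_0-\theta^*_i)\,\frac{\tr(\tau_i(A)E^*_0)}{\tr(\tau_{i-1}(A)E^*_0)}.\label{eq:three}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:f}, $x_i=\sum_{r\ge i}\tau_i(\theta_r)\alpha_rw_r$. So the $w_{i-1}$-coordinate of \eqref{eq:lower} reads
\[
b_i\,\tau_i(\theta_i)\,\alpha_i=\varphi_i\,\tau_{i-1}(\theta_{i-1})\,\alpha_{i-1}.
\]
The factors other than $\varphi_i$ are nonzero by irreducibility and Lemma \ref{lem:cyclic}(ii). This gives \eqref{eq:one}.

For \eqref{eq:two}, rescale $v_1,\ldots,v_d$ so that the subdiagonal entries of $A$ are $1$. This changes neither the $x_h$ nor the $a_h$. Now $x_h$ has $v_h$-coordinate $1$. Let $\sigma_h$ be its $v_{h-1}$-coordinate, with $\sigma_0=0$. From $x_{h+1}=(A-\theta_hI)x_h$ we get $\sigma_{h+1}=\sigma_h+a_h-\theta_h$. The $v_{i-1}$-coordinate of \eqref{eq:lower} reads $(\theta^*_{i-1}-\theta^*_i)\sigma_i=\varphi_i$, which is \eqref{eq:two}.

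The $v_0$-coordinate of $x_i$ is $t_i=\tr(\tau_i(A)E^*_0)$. So the $v_0$-coordinate of \eqref{eq:lower} reads $(\theta^*_0-\theta^*_i)t_i=\varphi_it_{i-1}$. Since $t_0=1$ and the $\varphi_i$ are nonzero, every $t_i$ is nonzero. This gives \eqref{eq:three}.
\end{proof}

We need \eqref{eq:three} only to match definitions. Together with its version for $\Phi^\Downarrow$, it shows that our $\varphi_i$ and $\phi_i$ are those of \cite[Definition 4.3]{NT:switch}.

The next statement is part of \cite[Theorem 1.11]{T:Leonard}, and the idea of deducing it from \eqref{eq:two} also goes back to that paper.

\begin{lemma}\label{lem:reverse}
The first split sequence of $\Phi^\downarrow$ is given by $\varphi^\downarrow_i=\phi_{d-i+1}$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:two} to $\Phi^\downarrow$ and $\Phi^\Downarrow$ gives
\begin{align*}
\varphi^\downarrow_i&=(\theta^*_{d-i+1}-\theta^*_{d-i})\sum_{h=0}^{i-1}(a_{d-h}-\theta_h),\\
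\phi_{d-i+1}&=(\theta^*_{d-i}-\theta^*_{d-i+1})\sum_{h=0}^{d-i}(a_h-\theta_{d-h}).
\end{align*}
The two sums add up to $\sum_{h=0}^da_h-\sum_{h=0}^d\theta_h=\tr A-\tr A=0$.
\end{proof}

\section{The eigenvalues of $S$ and $S^*$}

\begin{theorem}\label{thm:eig}
We have
\[
S=\sum_{r=0}^d\frac{\phi_d\phi_{d-1}\cdots\phi_{d-r+1}}{\varphi_1\varphi_2\cdots\varphi_r}\,E_r,
\qquad
S^*=\sum_{r=0}^d\frac{\phi_1\phi_2\cdots\phi_r}{\varphi_1\varphi_2\cdots\varphi_r}\,E^*_r .
\]
\end{theorem}

\begin{proof}
Let $1\le i\le d$. On the right of \eqref{eq:one}, passing to $\Phi^\downarrow$ replaces each $\alpha_r$ by $\beta_r$ and changes nothing else. So by \eqref{eq:s} and Lemma \ref{lem:reverse},
\[
\frac{s_i}{s_{i-1}}=\frac{\beta_i/\beta_{i-1}}{\alpha_i/\alpha_{i-1}}
=\frac{\varphi^\downarrow_i}{\varphi_i}=\frac{\phi_{d-i+1}}{\varphi_i}.
\]
Next apply $A^*-\theta^*_iI$, which commutes with $S^*$, to the first equation of Lemma \ref{lem:square}. By \eqref{eq:lower} and \eqref{eq:lower2},
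\[
\phi_i\,S^*\eta_{i-1}(A)v_0=s^*_i\varphi_i\,\tau_{i-1}(A)v_0 .
\]
Lemma \ref{lem:square} for $i-1$ now gives $s^*_i/s^*_{i-1}=\phi_i/\varphi_i$. Since $s_0=s^*_0=1$, both formulas follow.
\end{proof}

\section{The four group commutators}

For $0\le i\le d$ put $\varepsilon_i=s^*_i/s^*_{d-i}$. We also have $\varepsilon_i=(s^*_d/s^*_{d-i})(s^*_i/s^*_d)$, so Theorem \ref{thm:eig} gives two expressions:
\[
\varepsilon_i
=\frac{\phi_1\cdots\phi_i}{\varphi_1\cdots\varphi_i}\,
 \frac{\varphi_1\cdots\varphi_{d-i}}{\phi_1\cdots\phi_{d-i}}
=\frac{\phi_d\cdots\phi_{d-i+1}}{\varphi_d\cdots\varphi_{d-i+1}}\,
 \frac{\varphi_d\cdots\varphi_{i+1}}{\phi_d\cdots\phi_{i+1}} .
\]
These and their reciprocals are the four expressions in \cite[Theorem 11.7]{NT:switch}.

\begin{theorem}\label{thm:comm}
For $0\le i\le d$ the following hold.
\begin{itemize}
\item[\rm(i)] $S^*S^{-1}S^{*-1}S$ acts on $[0^*D]_i$ as the scalar $\varepsilon_i$.
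\item[\rm(ii)] $S^*SS^{*-1}S^{-1}$ acts on $[D^*D]_i$ as the scalar $\varepsilon_i^{-1}$.
\item[\rm(iii)] $S^{*-1}S^{-1}S^*S$ acts on $[0^*0]_i$ as the scalar $\varepsilon_i^{-1}$.
\item[\rm(iv)] $S^{*-1}SS^*S^{-1}$ acts on $[D^*0]_i$ as the scalar $\varepsilon_i$.
\end{itemize}
\end{theorem}

\begin{proof}
Put
\[
x=\tau_i(A)v_0,\qquad x'=\tau_i(A)Sv_0,\qquad y=\eta_i(A)v_0,\qquad y'=\eta_i(A)Sv_0 .
\]
Since $Sv_0$ is a nonzero multiple of $v_d$, Lemma \ref{lem:split} shows that these vectors span the lines in (i)--(iv), in that order. Write $p=s^*_i$ and $q=s^*_{d-i}$, so that $\varepsilon_i=p/q$. By $SA=AS$ and Lemma \ref{lem:square},
\[
Sx=x',\qquad Sy=y',\qquad S^*y=px,\qquad S^*y'=qx' .
\]
These equations are the sides of a square with corners $x,x',y',y$. Go around it from each corner:
\begin{align*}
x&\xrightarrow{\,S\,}x'\xrightarrow{\,S^{*-1}\,}q^{-1}y'\xrightarrow{\,S^{-1}\,}q^{-1}y\xrightarrow{\,S^*\,}(p/q)\,x,\\
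x'&\xrightarrow{\,S^{-1}\,}x\xrightarrow{\,S^{*-1}\,}p^{-1}y\xrightarrow{\,S\,}p^{-1}y'\xrightarrow{\,S^*\,}(q/p)\,x',\\
y&\xrightarrow{\,S\,}y'\xrightarrow{\,S^*\,}qx'\xrightarrow{\,S^{-1}\,}qx\xrightarrow{\,S^{*-1}\,}(q/p)\,y,\\
y'&\xrightarrow{\,S^{-1}\,}y\xrightarrow{\,S^*\,}px\xrightarrow{\,S\,}px'\xrightarrow{\,S^{*-1}\,}(p/q)\,y'.
\end{align*}
The four rows are (i)--(iv).
\end{proof}

\begin{note}
The proofs of Theorems \ref{thm:main} and \ref{thm:flags} do not involve $A^*$. Those theorems therefore hold whenever $A$ is irreducible tridiagonal on $\{v_i\}_{i=0}^d$ and $\{w_i\}_{i=0}^d$ is an eigenbasis of $A$, listed in any order.
\end{note}

\bigskip\noindent
{\bf Keywords.} Leonard pair, switching element, split decomposition, cyclic vector.

\noindent
{\bf 2020 Mathematics Subject Classification.} 15A04, 15A21, 05E30, 33D45.

\end{document}
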